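\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tR}{\mathbf{R}}
\newcommand{\tI}{\mathbf{I}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\MC}{\mathbf{MetCppo}}
\newcommand{\Int}{\mathbf{Int}(\MC)}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\isem}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\letin}[3]{\mathbf{let}\ #1\ \mathbf{be}\ #2\ \mathbf{in}\ #3}
\newcommand{\cst}[1]{\overline{#1}}
\newcommand{\ev}{\hookrightarrow}
\newcommand{\lto}{\multimap}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dlog}{d^{\mathrm{log}}}
\newcommand{\dobs}{d^{\mathrm{obs}}}
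\newcommand{\dequ}{d^{\mathrm{equ}}}
\newcommand{\dden}{d^{\mathrm{den}}}
\newcommand{\dint}{d^{\mathrm{int}}}

\title{On Comparing Program Metrics by Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dal Lago, Hoshino and Pistone compared five distances between programs of a
linear $\lambda$-calculus over the reals. They showed that the logical and
observational metrics agree, that every admissible metric lies between these
and the equational metric, and that the denotational metric lies strictly below
the interactive one. We give a simpler, self-contained proof of this theorem.
Its hard step, the comparison of the two semantic metrics, is reduced to two
facts. First, cut-free derivations at finite interactive distance have their
axioms in the same places. Second, the axioms of a cut-free derivation determine
its denotation, which can be read off the unique solution of a system of
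equations. The argument covers unit, tensor and function types alike.
\end{abstract}

\section{Introduction}

A program equivalence says whether one program may be replaced by another. A
program metric says how large an error the replacement may cause. For
higher-order languages with linear types, the usual ways of defining an
equivalence have metric counterparts:
\begin{itemize}
\item One can test programs in contexts \cite{CDL}, or relate them by induction
  on types \cite{RP}. This gives the \emph{observational} metric $\dobs$ and the
  \emph{logical} metric $\dlog$.
\item One can derive error bounds in a quantitative equational logic
  \cite{MPP,DN}. This gives the \emph{equational} metric $\dequ$.
\item One can measure distances in a model. Metric cpos \cite{AGHKC} give the
  \emph{denotational} metric $\dden$. Their Int-construction \cite{JSV}, a form
  of the geometry of interaction \cite{Girard}, gives the \emph{interactive}
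  metric $\dint$ of \cite{DHP}.
\end{itemize}
Dal Lago, Hoshino and Pistone \cite{DHP} proved that
\[
  \dlog \;=\; \dobs \;\le\; \dden \;<\; \dint \;\le\; \dequ ,
\]
and that the two ends of this chain delimit a natural class of metrics, the
admissible ones.

The difficult inequality is $\dden\le\dint$. In the interactive model a program
exchanges one number along each of its wires. In the denotational model it may be
handed a functional such as $k\mapsto (k(0)+k(1))/2$, which has no description
of that kind. The proof in \cite{DHP}, the only one we know of, rebuilds one
normal form into the other. It sets up bijections between atoms, variables and
subterms, orders the subterms, and passes through a sequence of partially
bracketed terms indexed by upward closed sets. It is written out for the fragment
without unit and tensor types.

Our purpose is to show that this rebuilding can be dispensed with. We present
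programs as cut-free derivations whose axioms are first-order terms. The
interactive interpretation of a derivation is the list of its axioms. By feeding
$\bot$ into one wire, we see that two derivations at finite interactive distance
have axioms in the same places. The axioms of the second can therefore be put
into the first, with all other rules left as they are, at a cost of at most the
interactive distance. It remains to see that derivations with the same axioms
have the same denotation. This coherence property involves no distances, and a
single induction proves it for the whole language.

Several ingredients come from earlier work. The decomposition of an interactive
interpretation into first-order terms, and the plan of exchanging these terms,
are due to \cite{DHP}. So are the example for strictness and the short arguments
about admissibility. That a proof is determined by its axiom links is the theme of
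the coherence theorems of Kelly and Mac Lane \cite{KML} and of Babaev and
Solov'ev \cite{BS}; see also \cite{PZ}. The former excludes types such as
$\tR\lto\tI$, the latter concerns cartesian closed categories, and we use
neither. Our equations are a semantic version of the procedure that reads a
$\lambda$-term off an intuitionistic proof net \cite{Roorda,Lamarche,dGR}. What
we contribute is the reduction of the metric inequality to coherence and a direct
proof of the coherence property needed. We also shorten two other steps:
$\dlog=\dobs$ is proved without an auxiliary family of relations, and the metric
properties of the trace follow from one telescoping sum.

Sections~\ref{sec:prelim} and~\ref{sec:calculus} fix notation and the language.
Sections~\ref{sec:logobs} and~\ref{sec:equ} treat the syntactic metrics, and
Section~\ref{sec:models} the semantic ones. The main theorem is in
Section~\ref{sec:main}, and Section~\ref{sec:core} proves its central
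inequality. All five metrics are defined as in \cite{DHP}, but no result of that
paper is assumed.

\section{Preliminaries}\label{sec:prelim}

Throughout, a \emph{metric} takes values in $[0,\infty]$, is symmetric, vanishes
on the diagonal and obeys the triangle inequality. Distinct points may be at
distance $0$. A map is \emph{non-expansive} if it does not increase distances.
The space $X\otimes Y$ is the cartesian product with the sum of the two
distances, and maps are compared by $d(f,g)=\sup_x d(fx,gx)$. For non-expansive
maps these definitions give at once
\begin{equation}\label{eq:enrich}
\begin{gathered}
  d(g\circ f,\,g'\circ f')\le d(f,f')+d(g,g'),\qquad
  d(f\otimes g,\,f'\otimes g')\le d(f,f')+d(g,g'),\\
  d(\mathrm{curry}\,f,\,\mathrm{curry}\,f')=d(f,f').
\end{gathered}
\end{equation}

\section{The Linear Calculus}\label{sec:calculus}

\subsection{Terms and Evaluation}

Let $S$ be any set of non-expansive maps $f\colon\bbR^{\otimes n}\to\bbR$, with
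$n\ge1$ depending on $f$. The types of the calculus $\Lambda_S$ are
$\tau,\sigma,\rho::=\tR\mid\tI\mid\sigma\otimes\rho\mid\sigma\lto\rho$, and its
terms are given by Figure~\ref{fig:typing}. The order of the variables in an
environment plays no role, and the notation $\Gamma,\Delta$ presupposes that
$\Gamma$ and $\Delta$ are disjoint. We omit the types of bound variables, and
write $\lambda\Gamma.M$ for the abstraction of $M$ over all of $\Gamma$.

\begin{figure}[ht]
\begin{gather*}
  \frac{}{x:\tau\vdash x:\tau}\qquad
  \frac{a\in\bbR}{\vdash\cst a:\tR}\qquad
  \frac{}{\vdash *:\tI}\qquad
  \frac{f\in S\qquad \Gamma_i\vdash M_i:\tR\quad(1\le i\le n)}
       {\Gamma_1,\dots,\Gamma_n\vdash\cst f(M_1,\dots,M_n):\tR}\\[6pt]
  \frac{\Gamma,x:\sigma\vdash M:\rho}{\Gamma\vdash\lambda x.M:\sigma\lto\rho}\qquad
  \frac{\Gamma\vdash M:\sigma\lto\rho\quad\Delta\vdash N:\sigma}
       {\Gamma,\Delta\vdash M\,N:\rho}\qquad
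  \frac{\Gamma\vdash M:\sigma\quad\Delta\vdash N:\rho}
       {\Gamma,\Delta\vdash M\otimes N:\sigma\otimes\rho}\\[6pt]
  \frac{\Gamma\vdash M:\tI\quad\Delta\vdash N:\tau}
       {\Gamma,\Delta\vdash\letin{*}{M}{N}:\tau}\qquad
  \frac{\Gamma\vdash M:\sigma\otimes\rho\quad\Delta,x:\sigma,y:\rho\vdash N:\tau}
       {\Gamma,\Delta\vdash\letin{x\otimes y}{M}{N}:\tau}
\end{gather*}
\caption{The Terms of $\Lambda_S$}\label{fig:typing}
\end{figure}

A \emph{context} $C\colon(\Gamma,\tau)\to(\Delta,\sigma)$ is a term of type
$\sigma$ in $\Delta$ with one hole, the hole being typed as
$\Gamma\vdash[-]:\tau$. Values are
$V,U::=\cst a\mid *\mid\lambda x.M\mid V\otimes U$. Evaluation $M\ev V$ of closed
terms is call-by-value. A value evaluates to itself, and a pair is evaluated
componentwise. If $M_i\ev\cst{a_i}$ for all $i$, then
$\cst f(M_1,\dots,M_n)\ev\cst{f(a_1,\dots,a_n)}$. If $M\ev\lambda x.L$ and
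$N\ev V$, then $M\,N$ evaluates as $L[V/x]$ does. A $\mathbf{let}$ evaluates its
argument, substitutes the components of the result, if any, and evaluates its
body. Since nothing is ever copied, each closed term evaluates to exactly one
value of its type.

\subsection{Provable Equality}

Provable equality $M=N$ is the least congruence on typed terms containing
$\cst f(\cst{a_1},\dots,\cst{a_n})=\cst{f(a_1,\dots,a_n)}$, the $\beta$- and
$\eta$-laws
\begin{align*}
  (\lambda x.M)\,N&=M[N/x], & \lambda x.M\,x&=M,\\
  \letin{*}{*}{M}&=M, & \letin{*}{M}{*}&=M,\\
  \letin{x\otimes y}{M\otimes N}{L}&=L[M/x,N/y], &
  \letin{x\otimes y}{M}{x\otimes y}&=M,
\end{align*}
and the commuting conversions $C[\letin{P}{M}{N}]=\letin{P}{M}{C[N]}$, where $P$
is $*$ or $x\otimes y$ and no binding of a variable changes. By the first
$\beta$-law, substitution respects equality. An induction on evaluation shows
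that $M\ev V$ implies $M=V$.

\subsection{Admissible Metrics}

A \emph{metric on $\Lambda_S$} consists of a metric on the terms
$\Gamma\vdash M:\tau$ for each $\Gamma$ and $\tau$. We leave these indices
implicit. The order $d\le d'$ is pointwise, and $d<d'$ means that $d\le d'$ and
$d\ne d'$.

\begin{definition}[\cite{DHP}]
A metric $d$ on $\Lambda_S$ is \emph{admissible} if, for all terms, contexts,
reals and closed values of matching types:
\begin{itemize}
\item[(A1)] $d(C[M],C[N])\le d(M,N)$;
\item[(A2)] $d(\cst a,\cst b)=|a-b|$;
\item[(A3)] $d(\cst{a_1}\otimes\dots\otimes\cst{a_n}\otimes V,\
  \cst{b_1}\otimes\dots\otimes\cst{b_n}\otimes U)\ge\sum_i|a_i-b_i|$;
\item[(A4)] $d(M,N)=0$ whenever $M=N$ is provable.
\end{itemize}
\end{definition}

\section{Logical Relations and Observations}\label{sec:logobs}

\subsection{The Two Definitions}

Following Reed and Pierce \cite{RP}, closed terms of the same type are related by
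$M\simeq_r N$, for $r\in[0,\infty]$, when their values are. On closed values the
relation is defined by induction on the type:
\begin{align*}
  \cst a\simeq_r\cst b &\iff |a-b|\le r,\\
  *\simeq_r* &\phantom{{}\iff{}}\text{always},\\
  V_1\otimes V_2\simeq_r U_1\otimes U_2 &\iff
    V_1\simeq_{s_1}U_1\text{ and }V_2\simeq_{s_2}U_2
    \text{ for some }s_1+s_2\le r,\\
  \lambda x.M\simeq_r\lambda x.N &\iff
    M[V/x]\simeq_{r+s}N[U/x]\text{ for all closed values }V\simeq_s U.
\end{align*}
These relations grow with the radius $r$. For $\Gamma\vdash M,N:\tau$ we let
$M\simeq_rN$ mean $\lambda\Gamma.M\simeq_r\lambda\Gamma.N$. Equivalently,
$M[\vec V/\vec x]\simeq_{r+\sum_i s_i}N[\vec U/\vec x]$ for all closed values
$V_i\simeq_{s_i}U_i$. The \emph{logical metric} is
$\dlog(M,N)=\inf\{r\mid M\simeq_rN\}$.

An \emph{observation} of $(\Gamma,\tau)$ is a context
$C\colon(\Gamma,\tau)\to(\varnothing,\tR^{\otimes n}\otimes\sigma)$, for any $n$
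and $\sigma$. There is always one, namely $\cst0\otimes\lambda\Gamma.[-]$. If
$C[M]\ev\cst{a_1}\otimes\dots\otimes\cst{a_n}\otimes V$, put
$\mathrm{obs}_C(M)=(a_1,\dots,a_n)\in\bbR^{\otimes n}$. The
\emph{observational metric} is
\[
  \dobs(M,N)=\sup_C\, d\bigl(\mathrm{obs}_C(M),\mathrm{obs}_C(N)\bigr).
\]
It is a metric, being a supremum of metrics. It satisfies (A1) because contexts
compose.

\subsection{The Two Metrics Agree}

\begin{lemma}\label{lem:obslog}
If $M\simeq_rN$, then $\dobs(M,N)\le r$.
\end{lemma}
\begin{proof}
We first check that every rule of Figure~\ref{fig:typing} preserves $\simeq$: if
two instances have their $j$-th premises related at radius $r_j$, then their
conclusions are related at radius $\sum_jr_j$. Fix related substitutions of total
radius $s$. The premises share out the variables, so $s=\sum_js_j$ and after
substitution the $j$-th premises are related at $r_j+s_j$. The cases of
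variables, constants, $*$, abstraction and pairing hold by definition. For
$\cst f$ use that $f$ is non-expansive. For application, use the clause for
functions on the values of the two arguments. For $\letin{*}{M}{N}$, enlarge the
radius. For $\letin{x\otimes y}{M}{N}$, the clause for tensors supplies related
values for $x$ and $y$ of total radius at most $r_1+s_1$; add them to the
substitutions for the body.

By induction on terms we get $L\simeq_0L$ for all $L$. By induction on contexts,
$M\simeq_rN$ then implies $C[M]\simeq_rC[N]$. When $C$ is an observation, this
gives $d(\mathrm{obs}_C(M),\mathrm{obs}_C(N))\le r$.
\end{proof}

\begin{theorem}\label{thm:logobs}
$\dlog=\dobs$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:obslog} it suffices to show that $\dobs(M,N)\le r$ implies
$M\simeq_rN$. By (A1) for $\lambda\Gamma.[-]$ we may assume that $M$ and $N$ are
closed. We argue by induction on their type. At $\tI$ there is nothing to prove,
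and at $\tR$ we use the observation $[-]\otimes*$.

At $\sigma\lto\rho$, let $V\simeq_sU$. By (A1) and Lemma~\ref{lem:obslog},
\[
  \dobs(M\,V,N\,U)\le\dobs(M\,V,N\,V)+\dobs(N\,V,N\,U)\le r+s .
\]
The induction hypothesis gives $M\,V\simeq_{r+s}N\,U$, as required.

At $\sigma_1\otimes\sigma_2$, let $M\ev V_1\otimes V_2$ and
$N\ev U_1\otimes U_2$. Given observations $C_i$ of $(\varnothing,\sigma_i)$ with
result types $\tR^{\otimes n_i}\otimes\rho_i$, form the observation
\[
  \letin{x_1\otimes x_2}{[-]}{T\,(C_1[x_1]\otimes C_2[x_2])},
\]
where the $x_i$ are fresh and the closed term $T$ rearranges its argument into
$\tR^{\otimes(n_1+n_2)}\otimes(\rho_1\otimes\rho_2)$. On $M$ it returns
$\mathrm{obs}_{C_1}(V_1)$ followed by $\mathrm{obs}_{C_2}(V_2)$, and similarly
on $N$. Taking suprema, the numbers $s_i=\dobs(V_i,U_i)$ satisfy $s_1+s_2\le r$.
The induction hypothesis gives $V_i\simeq_{s_i}U_i$.
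\end{proof}

\section{Quantitative Equations}\label{sec:equ}

Judgements $M\approx_rN$, between terms with the same environment and type, are
generated by
\[
  \frac{M=N}{M\approx_0N}\qquad
  \frac{M\approx_rN}{N\approx_rM}\qquad
  \frac{M\approx_rN\quad N\approx_sL}{M\approx_{r+s}L}\qquad
  \frac{|a-b|\le r}{\cst a\approx_r\cst b}\qquad
  \frac{M\approx_rN}{C[M]\approx_rC[N]}\,.
\]
The \emph{equational metric} is $\dequ(M,N)=\inf\{r\mid M\approx_rN\}$. The first
three rules make it a metric, and the last one gives (A1).

\section{Two Models and Their Metrics}\label{sec:models}

Any symmetric monoidal closed category, with a chosen object for $\tR$ and chosen
morphisms for the $\cst a$ and $\cst f$, interprets $\Lambda_S$. Substitution is
interpreted by composition, and the $\beta$-laws, $\eta$-laws and commuting
conversions hold \cite{MRA}. We need two such categories.

\subsection{The Denotational Model}

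A \emph{pointed metric cpo} is an $\omega$-cpo with a least element $\bot$ and a
metric such that
\begin{equation}\label{eq:cpo}
  d\Bigl(\bigvee_nx_n,\bigvee_nx'_n\Bigr)\le\sup_n d(x_n,x'_n)
\end{equation}
for all ascending chains. With continuous non-expansive maps, these form a
symmetric monoidal closed category $\MC$ \cite{AGHKC}. The unit $I$ is a point,
the tensor is that of Section~\ref{sec:prelim}, and $X\lto Y$ is the space of
morphisms. Both are ordered pointwise.

The type $\tR$ is interpreted by the flat cpo $R=\bbR\cup\{\bot\}$, with the
usual distance on $\bbR$ and $d(a,\bot)=\infty$ for real $a$. The symbol $\cst a$
denotes $a$. The symbol $\cst f$ denotes the extension of $f$ that returns $\bot$
as soon as one argument is $\bot$. Writing $\sem{-}$ for this interpretation, the
\emph{denotational metric} is $\dden(M,N)=d(\sem M,\sem N)$.

\subsection{The Interactive Model}

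For $f\colon X\otimes Z\to Y\otimes Z$ in $\MC$ and $x\in X$, define ascending
chains by $z_0=\bot$ and $(y_n,z_{n+1})=f(x,z_n)$, and put
$\tr(f)(x)=\bigvee_ny_n$. This is the least-fixed-point trace on pointed cpos and
continuous maps \cite{Hasegawa}.

\begin{lemma}\label{lem:trace}
$d\bigl(\tr(f)(x),\tr(f')(x')\bigr)\le d(f,f')+d(x,x')$.
\end{lemma}
\begin{proof}
Call the right-hand side $c$, and let $y'_n,z'_n$ be the chains for $f'$ and
$x'$. Then
\[
  d(y_n,y'_n)+d(z_{n+1},z'_{n+1})\le c+d(z_n,z'_n).
\]
As $z_0=z'_0$, induction on $n$ gives
$\sum_{j<n}d(y_j,y'_j)+d(z_n,z'_n)\le nc$. So for each $\varepsilon>0$ there are
infinitely many $j$ with $d(y_j,y'_j)\le c+\varepsilon$. Apply \eqref{eq:cpo} to
the subchains with these indices, which have the same suprema.
\end{proof}

Taking $f=f'$ shows that $\tr(f)$ is a morphism of $\MC$. The trace axioms are
equations between the underlying continuous maps, so $\MC$ is traced. The
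Int-construction \cite{JSV} then yields a symmetric monoidal closed category
$\Int$, described as follows.

Its objects are pairs $X=(X_+,X_-)$, and a morphism $X\to Y$ is a morphism
$X_+\otimes Y_-\to X_-\otimes Y_+$ of $\MC$. Hom-sets carry the metric of $\MC$.
The composite of $f\colon X\to Y$ and $g\colon Y\to Z$ is the trace of
$f\otimes g$ that feeds the output $Y_+$ of $f$ into $g$ and the output $Y_-$ of
$g$ into $f$. The unit is $(I,I)$, the tensor is componentwise, and
$X\lto Y=(X_-\otimes Y_+,X_+\otimes Y_-)$. Up to permuting factors, the tensor of
morphisms is that of $\MC$, and currying leaves a morphism unchanged. Identities,
structural isomorphisms and evaluation are permutations of factors, and composing
with them only reconnects wires.

The assignment $X\mapsto(X,I)$ is a strong symmetric monoidal functor. We
interpret $\tR$, $\cst a$ and $\cst f$ by the images of their denotations under
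it, and write $\isem{-}$ for the resulting interpretation. The \emph{interactive
metric} is $\dint(M,N)=d(\isem M,\isem N)$.

\begin{proposition}\label{prop:adm}
The metrics $\dden$ and $\dint$ are admissible.
\end{proposition}
\begin{proof}
The laws \eqref{eq:enrich} hold in $\MC$. They also hold in $\Int$, by
Lemma~\ref{lem:trace} with $x=x'$. A context acts on interpretations by currying
and by composing and tensoring with fixed morphisms, so (A1) follows. Both models
validate the equations for function symbols, hence all provable equations, which
gives (A4). In both, $\cst a$ is the point $a$ of $R$, which gives (A2). Finally,
$\cst{a_1}\otimes\dots\otimes\cst{a_n}\otimes V$ is interpreted by a map with
non-empty domain whose first $n$ components are constantly $a_1,\dots,a_n$. This
gives (A3).
\end{proof}

\section{Putting the Metrics in Order}\label{sec:main}

We can now state the main theorem of \cite{DHP}, in the form given in its long
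version.

\begin{theorem}\label{thm:main}
For every set $S$ of function symbols:
\begin{enumerate}
\item Every admissible metric $d$ on $\Lambda_S$ satisfies
  $\dlog=\dobs\le d\le\dequ$.
\item Every metric $d$ on $\Lambda_S$ with (A1) and $\dobs\le d\le\dequ$ is
  admissible.
\item $\dlog=\dobs\le\dden<\dint\le\dequ$.
\end{enumerate}
\end{theorem}
\begin{proof}
The equality $\dlog=\dobs$ is Theorem~\ref{thm:logobs}.

(1) Let $C$ be an observation. The terms $C[M]$ and $C[N]$ are provably equal to
their values, so (A3), (A4) and (A1) give
\[
  d(\mathrm{obs}_C(M),\mathrm{obs}_C(N))\le d(C[M],C[N])\le d(M,N).
\]
Thus $\dobs\le d$. The relations ``$d(M,N)\le r$'' are closed under the five
rules of Section~\ref{sec:equ}, by (A4), symmetry, the triangle inequality, (A2)
and (A1) respectively. Thus $d\le\dequ$.

(2) The observations $[-]$ and $[-]\otimes*$, with $\dobs\le d$, give (A3) and
$d(\cst a,\cst b)\ge|a-b|$. The first and fourth rules of Section~\ref{sec:equ},
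with $d\le\dequ$, give (A4) and $d(\cst a,\cst b)\le|a-b|$.

(3) The outer inequalities follow from (1) and Proposition~\ref{prop:adm}. The
inequality $\dden\le\dint$ is Theorem~\ref{thm:core} below. For strictness,
consider $k:\tR\lto\tI\vdash k\,\cst a:\tI$. Since $\sem\tI$ is a point,
$\dden(k\,\cst0,k\,\cst1)=0$. On the other hand $\isem{k\,\cst a}$ is the map
$I\to R$ with value $a$, so $\dint(k\,\cst0,k\,\cst1)=1$.
\end{proof}

By (2) and (3), $\dobs$ and $\dequ$ are themselves admissible. They are therefore
the least and the greatest admissible metric.

\section{From Wires to Functions}\label{sec:core}

This section is about the one inequality left open above.

\begin{theorem}\label{thm:core}
For all terms $\Gamma\vdash M,N:\tau$, we have $\dden(M,N)\le\dint(M,N)$.
\end{theorem}

We put terms in cut-free form, compute both interpretations from the axioms, and
then compare them.

\subsection{Cut-Free Derivations}

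A \emph{first-order term} is one built from variables of type $\tR$, constants
$\cst a$ and function symbols. Each variable of its environment occurs in it
exactly once, so for such a term $H$,
\begin{equation}\label{eq:strict}
  \sem H(x)=\bot\iff\text{some coordinate of $x$ is $\bot$.}
\end{equation}
A \emph{cut-free derivation} is one made of the rules of
Figure~\ref{fig:sequent}. Its interpretation in either model is that of the term
it derives.

\begin{figure}[ht]
\begin{gather*}
  \frac{H\text{ first-order in }x_1,\dots,x_n\quad(n\ge0)}
       {x_1:\tR,\dots,x_n:\tR\vdash H:\tR}\,(\mathrm{Ax})\\[6pt]
  \frac{}{\vdash*:\tI}\,(\tI\mathrm r)\qquad
  \frac{\Gamma\vdash M:\tau}{\Gamma,z:\tI\vdash\letin{*}{z}{M}:\tau}\,(\tI\mathrm l)\\[6pt]
  \frac{\Gamma\vdash M:\sigma\quad\Delta\vdash N:\rho}
       {\Gamma,\Delta\vdash M\otimes N:\sigma\otimes\rho}\,(\otimes\mathrm r)\qquad
  \frac{\Gamma,x:\sigma,y:\rho\vdash M:\tau}
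       {\Gamma,z:\sigma\otimes\rho\vdash\letin{x\otimes y}{z}{M}:\tau}\,(\otimes\mathrm l)\\[6pt]
  \frac{\Gamma,x:\sigma\vdash M:\rho}{\Gamma\vdash\lambda x.M:\sigma\lto\rho}\,({\lto}\mathrm r)\qquad
  \frac{\Gamma\vdash M:\sigma\quad\Delta,y:\rho\vdash N:\tau}
       {\Gamma,\Delta,z:\sigma\lto\rho\vdash N[z\,M/y]:\tau}\,({\lto}\mathrm l)
\end{gather*}
\caption{Cut-Free Rules. Only instances of (Ax) are called axioms.}
\label{fig:sequent}
\end{figure}

The next lemma is ordinary cut elimination. We include the proof because of the
non-logical axioms.

\begin{lemma}\label{lem:cut}
Every term is provably equal to one with a cut-free derivation.
\end{lemma}
\begin{proof}
Call a term \emph{good} if the statement holds for it. Good terms are closed
under the rules of Figure~\ref{fig:sequent}. We claim that if
$\Gamma\vdash M:\sigma$ and $\Delta,x:\sigma\vdash N:\tau$ are good, then so is
$N[M/x]$. We may assume that $M$ and $N$ have cut-free derivations. We use
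induction on $\sigma$, and within it on the total size of these derivations.
\begin{itemize}
\item Suppose $M$ ends with a left rule, whose last premise is $M_0:\sigma$. Then
  $N[M/x]$ equals the result of applying that rule to $N[M_0/x]$. This is a
  syntactic identity for $({\lto}\mathrm l)$, and a commuting conversion
  otherwise.
\item Suppose $N$ ends with a rule other than (Ax) that does not introduce $x$.
  Substitute $M$ in the one premise containing $x$, and apply the rule again.
\item Otherwise, if $\sigma=\tR$, then $M$ and $N$ are axioms, and so is
  $N[M/x]$. If $\sigma\ne\tR$, they end with matching right and left rules. In
  terms of the premises, a $\beta$-law then turns $N[M/x]$ into $N_0$ (for
  $\tI$), into $N_0[M_1/u][M_2/v]$ (for $\otimes$), or into
  $N_2[M_0[N_1/u]/v]$ (for $\lto$). These substitutions are at smaller types.
\end{itemize}
This proves the claim. Variables are good by induction on their type. At $\tR$
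they are axioms, and at the other types they equal $\letin{*}{z}{*}$,
$\letin{x\otimes y}{z}{x\otimes y}$ or $\lambda x.\,y[z\,x/y]$. Now use induction
on terms. Constants are axioms, and $*$, pairing and abstraction are right rules.
The term $\cst f(M_1,\dots,M_n)$ comes from the axiom $\cst f(x_1,\dots,x_n)$ by
substitution. Applications and $\mathbf{let}$s come from a left rule by
substitution for $z$.
\end{proof}

Fix a type $\tau$. A \emph{position} is an occurrence of a subformula in $\tau$.
The root is positive, and the sign changes exactly when we pass to the left of a
$\lto$. The negative occurrences of $\tR$ are \emph{inputs}, and the positive
ones are \emph{outputs}.

Let $\pi$ be a cut-free derivation of a closed term of type $\tau$. Read upwards,
each rule other than (Ax) replaces one formula, its \emph{principal} formula, by
the immediate subformulas, and hands every other formula to exactly one premise.
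So each sequent of $\pi$ consists of positions, negative on the left and positive
on the right, and we name variables after their positions. Every occurrence of
$\tR$ lies in exactly one axiom. Every other position is principal in exactly one
rule, whose kind is fixed by its connective and sign.

\begin{definition}
For each output $o$, let $X_o\vdash H_o:o$ be the axiom of $\pi$ containing $o$,
and let $h_o=\sem{H_o}\colon R^{X_o}\to R$. The family $(X_o,h_o)_o$ is the
\emph{wiring} of $\pi$.
\end{definition}

Here $R^X$ is the tensor of copies of $R$ indexed by $X$. The sets $X_o$ are
pairwise disjoint, possibly empty, and together contain all inputs.

\subsection{The Interactive Interpretation Is the Wiring}

If we drop the one-point factors $I$, then $\isem\pi$ is a map from tuples in $R$
indexed by the inputs to tuples in $R$ indexed by the outputs.

\begin{lemma}\label{lem:int}
$\isem\pi(x)=\bigl(h_o(x|_{X_o})\bigr)_o$.
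\end{lemma}
\begin{proof}
We show by induction that each subderivation is interpreted by the tensor of the
maps $h_o$ of its axioms. For (Ax) this holds because $X\mapsto(X,I)$ is strong
symmetric monoidal. The rule $(\tI\mathrm r)$ gives the empty tensor. The rules
$(\tI\mathrm l)$, $(\otimes\mathrm l)$ and $({\lto}\mathrm r)$ only regroup
factors, and $(\otimes\mathrm r)$ takes the tensor of its premises. So does
$({\lto}\mathrm l)$. Indeed, evaluation joins the $\sigma$-wires of $M$ to the
$\sigma$-wires of $z$, and the $\rho$-wires of $N$ to the $\rho$-wires of $z$,
and no wire runs between $M$ and $N$.
\end{proof}

\subsection{The Wiring Determines the Denotation}

We shall assign a semantic value to each position. Under an abstraction this
value depends on the bound variable, so the unknowns will be functions of all the
bound variables.

Call $q$ a \emph{binder} if it is the left-hand side of a positive position
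$q\lto r$. Let $E$ be the product of the sets $\sem q$ over all binders $q$; it
is non-empty. The unknowns are arbitrary functions $w_p\colon E\to\sem p$, one
for each position $p$. They must satisfy, for all $e\in E$:
\begin{align}
  &\text{for an output $o$:} &&
    w_o(e)=h_o\bigl((w_i(e))_{i\in X_o}\bigr); \tag{E1}\\
  &\text{for $p=q\otimes r$ of either sign:} &&
    w_p(e)=(w_q(e),w_r(e)); \tag{E2}\\
  &\text{for negative $p=q\lto r$:} &&
    w_r(e)=w_p(e)\bigl(w_q(e)\bigr); \tag{E3}\\
  &\text{for positive $p=q\lto r$:} &&
    w_q(e)=e_q,\quad w_p(e)(a)=w_r(e[q\mapsto a])\ \text{ for all }a\in\sem q. \tag{E4}
\end{align}
This system depends only on $\tau$ and on the wiring of $\pi$.

\begin{example}
Take $\lambda k.\,\cst g(k\,(\lambda x.\cst f(x)))$, of type
$\tau=((\tR_1\lto\tR_2)\lto\tR_3)\lto\tR_4$, where subscripts name positions. Its
axioms are $x_1\vdash\cst f(x_1):\tR_2$ and $x_3\vdash\cst g(x_3):\tR_4$. The
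binders are $(\tR_1\lto\tR_2)\lto\tR_3$ and $\tR_1$. At $e=(\varphi,a)$ the
equations give in turn $w_1=a$, $w_2=f(a)$, $w_{\tR_1\lto\tR_2}=f$,
$w_3=\varphi(f)$ and $w_4=g(\varphi(f))$. So $w_\tau$ is the denotation
$\psi\mapsto g(\psi(f))$. It does not matter at how many points $\varphi$ consults
$f$.
\end{example}

\begin{proposition}[Coherence]\label{prop:coh}
The system (E1)--(E4) has exactly one solution, and in it $w_\tau$ is constant
with value $\sem\pi$. Hence cut-free derivations of closed terms with the same
type and the same wiring have the same denotation.
\end{proposition}
\begin{proof}
Attach (E1) to the axiom containing $o$, and each other equation to the rule in
which $p$ is principal. Let $\theta$ be a subderivation of $\pi$ with conclusion
$\Delta\vdash s$. Call a function on $E$ \emph{$\theta$-independent} if it does
not depend on the coordinates $e_q$ of the binders that are abstracted by rules
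$({\lto}\mathrm r)$ of $\theta$. Write $w_\Delta$ for the tuple
$(w_q)_{q\in\Delta}$. We prove the following by induction on $\theta$; the
proposition is the case $\theta=\pi$.
\begin{quote}
Every $\theta$-independent $w_\Delta$ extends in exactly one way to a solution,
on the positions occurring in $\theta$, of the equations attached to $\theta$.
This solution has $w_s=\sem\theta\circ w_\Delta$.
\end{quote}
Denote the premises of $\theta$ by $\theta_1$ and, if there are two, $\theta_2$.
They have no position in common, and a $\theta$-independent function is
$\theta_j$-independent.
\begin{itemize}
\item (Ax). The claim is equation (E1).
\item $(\tI\mathrm r)$ and $(\tI\mathrm l)$. The set $\sem\tI$ is a point and no
  equation is added. The first case is trivial, and the second is the induction
  hypothesis.
\item $(\otimes\mathrm r)$, with $s=q\otimes r$ and $\Delta=\Delta_1,\Delta_2$.
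  The induction hypothesis solves the two premises uniquely. Then (E2) says that
  $w_s=(\sem{\theta_1}\circ w_{\Delta_1},\sem{\theta_2}\circ w_{\Delta_2})
  =\sem\theta\circ w_\Delta$.
\item $(\otimes\mathrm l)$, with $p=q\otimes r$ in $\Delta$. Equation (E2) says
  that $w_q$ and $w_r$ are the components of $w_p$. They are
  $\theta$-independent, so the induction hypothesis applies.
\item $({\lto}\mathrm l)$, with $p=q\lto r$, $\Delta=\Delta_1,\Delta_2,p$, and
  premises $\Delta_1\vdash q$ and $\Delta_2,r\vdash s$. The induction hypothesis
  solves $\theta_1$ uniquely. Then (E3) says that
  \[
    w_r(e)=w_p(e)\bigl(\sem{\theta_1}(w_{\Delta_1}(e))\bigr).
  \]
  This function is $\theta$-independent, because $w_p$ and $w_{\Delta_1}$ are.
  So the induction hypothesis solves $\theta_2$ uniquely, with
  $w_s(e)=\sem{\theta_2}(w_{\Delta_2}(e),w_r(e))=\sem\theta(w_\Delta(e))$.
\item $({\lto}\mathrm r)$, with $s=q\lto r$ and premise $\Delta,q\vdash r$. The
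  first half of (E4) says that $w_q(e)=e_q$. This function is
  $\theta_1$-independent, since only the last rule abstracts $q$. So the
  induction hypothesis solves $\theta_1$ uniquely, with
  $w_r(e)=\sem{\theta_1}(w_\Delta(e),e_q)$. As $w_\Delta$ does not depend on
  $e_q$, the second half of (E4) reads
  \[
    w_s(e)(a)=\sem{\theta_1}(w_\Delta(e),a)\qquad\text{for all }a\in\sem q .
  \]
  It has exactly one solution $w_s(e)\in\sem s$, namely
  $\sem\theta(w_\Delta(e))$. \qedhere
\end{itemize}
\end{proof}

\subsection{Exchanging the Axioms}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Currying is an isometry in both models, so we may assume that $M$ and $N$ are
closed. By Lemma~\ref{lem:cut} and (A4), we may assume that they have cut-free
derivations $\pi_M$ and $\pi_N$. Let $(X_o,h_o)_o$ and $(Y_o,k_o)_o$ be their
wirings. We may also assume that $\dint(M,N)$ is finite.

We claim that $X_o=Y_o$ for every output $o$. Suppose that an input $i$ lies in
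just one of these two sets, and let $x$ be $\bot$ at $i$ and $0$ at all other
inputs. By Lemma~\ref{lem:int} and \eqref{eq:strict}, the $o$-th component is
$\bot$ in one of $\isem{\pi_M}(x)$ and $\isem{\pi_N}(x)$, and is real in the
other. Then $\dint(M,N)=\infty$, a contradiction.

Since the sets $X_o$ are disjoint, Lemma~\ref{lem:int} now gives
\[
  \dint(M,N)=\sup_x\sum_o d\bigl(h_o(x|_{X_o}),k_o(x|_{X_o})\bigr)
  =\sum_o d(h_o,k_o).
\]
Replace each axiom of $\pi_M$ by the axiom of $\pi_N$ with the same output. The
two have the same inputs, so the result is again a cut-free derivation $\pi'$. It
has the wiring of $\pi_N$, so $\sem{\pi'}=\sem{\pi_N}$ by
Proposition~\ref{prop:coh}. Each rule is interpreted by composition, tensor and
currying from fixed morphisms and its premises, each premise being used once. An
induction on $\pi_M$ using \eqref{eq:enrich} therefore yields
\[
  \dden(M,N)=d(\sem{\pi_M},\sem{\pi'})\le\sum_o d(h_o,k_o)=\dint(M,N). \qedhere
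\]
\end{proof}

\begin{remark}
The supremum defining $\dint$ ranges over all tuples in $R$, including those that
contain $\bot$, as the hom-sets of $\Int$ prescribe. A formula displayed in
Section~8 of the long version of \cite{DHP} mentions only real tuples. It should
be read with $\bot$ included, for otherwise the theorem fails. If $\sin\in S$,
the terms $\cst{\sin}(x)\otimes\cst{\sin}(y)$ and
$\cst{\sin}(y)\otimes\cst{\sin}(x)$ differ by at most $4$ on real inputs, whereas
the argument $(\bot,0)$ shows that their denotational distance is infinite.
\end{remark}

\section{Conclusion}

We have reproved the comparison theorem of \cite{DHP} for the whole of
$\Lambda_S$. Its central inequality comes from a statement about equality, that a
wiring determines a denotation, together with the elementary laws
\eqref{eq:enrich}. The results we have quoted serve only to set up the two
models.

Linearity is essential to the argument: it places each atom in one axiom, and
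makes each axiom count once in the final estimate. Our proof therefore does not
cover the graded exponentials of Fuzz \cite{RP}, for which \cite{DHP} leaves the
comparison of the two semantic metrics open. An extension along the present lines
would need a notion of wiring that accounts for repeated use of an axiom.

\end{document}
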